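\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbT{\mathbb T}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\gs{\sigma}
\newcommand\gl{\lambda}
\newcommand\cl{\mathsf c}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\Pb{\Phi^\bullet}
\newcommand\Pd{\Phi^\diamond}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\fise{f^+_{\mathrm{ISE}}}
\newcommand\diam{\operatorname{diam}}

\begin{document}
\title[Local limit laws for the profile of random maps]
{Local limit laws for the distance profile of random planar maps}
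\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of vertices at a given distance from a random vertex
of a random planar map. For uniform bipartite maps with prescribed face
degrees, we prove moment bounds for the H\"older norms of this profile
that hold uniformly over all degree sequences.

As a consequence, the rescaled profile converges uniformly as soon as it
converges, as a random measure, to a non-trivial limit. The local limit
law known for quadrangulations thus extends to all bipartite degree
sequences without a macroscopic face, and it has a counterpart for maps
with large faces. We prove the same law for regular critical Boltzmann
maps with faces of odd degree, in particular for triangulations.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Let $M$ be a random rooted planar map with vertex set $V$, edge set $E$
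and graph distance $d_M$, and let $v_*$ be a uniformly random vertex. The
\emph{profile} of $M$ is the sequence
\[
 X(j):=\#\{v\in V: d_M(v_*,v)=j\},\qquad j\in\bbZ,
\]
and $\max_jX(j)$ is the \emph{width}.

Chassaing and Schaeffer \cite{CS} showed that the rescaled profile of a
large quadrangulation converges, as a random measure, to a translate of
ISE (the integrated super-Brownian excursion). Convergence as a measure
has since been proved for regular critical Boltzmann maps \cite{MM,Mi,MW},
for maps with large faces \cite{LGM}, and for bipartite maps with
prescribed face degrees \cite{Mar}. These results count vertices in annuli
of macroscopic thickness. They give neither the asymptotics of a single
$X(j)$ nor the order of the width.

For quadrangulations the finer, local, limit law is known. Schaeffer's
bijection turns $X$ into the vertical profile of a tree with independent
label increments, and Bousquet-M\'elou and Janson \cite{BJ} proved that
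this converges uniformly to the density of ISE. For other face degrees the
increments are dependent, and neither \cite{BJ} nor its extension by
Devroye and Janson \cite{DJ} applies. As far as we know, the local limit
law has remained open for these maps, even for triangulations. (For the
mean of $X(j)$ there are exact generating functions; see Bouttier and
Guitter \cite{BG}.) We prove it here.

For $X:\bbZ\to[0,\infty)$ with finite support and $\gamma\ge0$, let
\[
 [X]_\gamma:=\max_{i\ne j}\frac{|X(i)-X(j)|}{|i-j|^\gamma}.
\]
Thus $[X]_0=\max_jX(j)$. For a bipartite map with face degrees
$2k_1,\dots,2k_m$, define $\gs\ge0$ by
\begin{equation}\label{sigma}
 \gs^2:=\sum_{f=1}^m k_f(k_f-1).
\end{equation}
Marzouk \cite{Mar} showed that $\gs^{1/2}$ is the scale of distances in a
uniform map with these degrees. Our first result needs no assumption on
the degrees, apart from excluding the trivial case $\gs=0$.

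\begin{theorem}\label{T1}
Let $0\le\gamma<1/2$ and $p\ge1$. There is a constant $C$, depending only
on $\gamma$ and $p$, such that if $M$ is uniform among the rooted planar
maps with face degrees $2k_1,\dots,2k_m$, and $\gs>0$, then
\[
 \E [X]_\gamma^p\le C\bigl(|V|\,\gs^{-(1+\gamma)/2}\bigr)^p .
\]
\end{theorem}

\begin{remark}
A map with one face is a plane tree. Its profile converges to the local
time of a Brownian excursion \cite{DG}, which is not H\"older continuous
of order $1/2$. Hence the range of $\gamma$ cannot be enlarged. For trees,
moment bounds on the width, and indeed sub-Gaussian tails, are given in
\cite{ADJ}.
\end{remark}

Next, let $q=(q_\ell)_{\ell\ge1}$ be non-negative weights. The
\emph{Boltzmann map} with $n$ vertices is chosen among the rooted maps with
$n$ vertices with probability proportional to the product of $q_{\deg f}$
over its faces $f$; we consider only $n$ for which this is possible. The
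definition of a \emph{regular critical} sequence is recalled in
Section~\ref{Sodd}. Uniform $\ell$-angulations are of this type for every
$\ell\ge3$; see \cite{MW,AA}.

\begin{theorem}\label{T2}
Let $q$ be regular critical, with $q_\ell>0$ for some odd $\ell\ge3$. Let
$0\le\gamma<1/2$ and $p\ge1$. There is a constant $C=C(\gamma,p,q)$ such
that the Boltzmann map with $n$ vertices satisfies
\[
 \E[X]_\gamma^p\le Cn^{p(3-\gamma)/4}.
\]
\end{theorem}

Now consider a sequence of random maps $M_n$, with vertex sets $V_n$ and
profiles $X_n$, and numbers $a_n\to\infty$. Interpolate $X_n$ linearly
between the integers, and put
\[
 \mu_n:=\frac1{|V_n|}\sum_jX_n(j)\,\delta_{j/a_n},
 \qquad
 F_n(x):=\frac{a_n}{|V_n|}X_n(a_nx).
\]
We regard $\mu_n$ as a random probability measure, with the weak topology,
and $F_n$ as a random element of $C_0(\bbR)$, with the supremum norm.

\begin{theorem}\label{T3}
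Assume one of the following.
\begin{enumerate}
\item[(a)] Each $M_n$ is bipartite, and is uniform conditionally on its
face degrees.
\item[(b)] $M_n$ is the map in Theorem~\ref{T2}, and $a_n$ is a constant
times $n^{1/4}$.
\end{enumerate}
Suppose that $\mu_n\dto\mu$, where $\P(\mu=\delta_0)=0$. Then $\mu$ has
a.s.\ a density $F$ that is H\"older continuous of every order
$\gamma<1/2$, and
\begin{equation}\label{llt}
 F_n\dto F\qquad\text{in }C_0(\bbR).
\end{equation}
The same holds with $v_*$ replaced by the root vertex, provided that the
degrees of the root vertices are tight.
\end{theorem}

Case (a) includes every bipartite Boltzmann map, conditioned in any way on
its numbers of vertices, edges and faces. Let $\fise$ be the density of
ISE, normalized as in \cite{BJ,DJ} and translated so that its support
starts at $0$.

\begin{corollary}\label{C1}
The local limit law \eqref{llt} holds in the following cases.
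\begin{enumerate}
\item[(i)] $M_n$ is uniform with prescribed even face degrees, the largest
of which is $o(\gs_n)$, where $\gs_n$ is given by \eqref{sigma}. Here
$a_n=(\gs_n/3)^{1/2}$ and $F=\fise$.
\item[(ii)] $M_n$ is as in Theorem~\ref{T2}, for example a uniform
triangulation. Here $a_n=c_qn^{1/4}$ for a constant $c_q>0$, and
$F=\fise$. Distances may also be measured from the root vertex.
\item[(iii)] $M_n$ is a Boltzmann map with $n$ vertices and large faces, of
index $\alpha\in(1,2)$, as in Le Gall and Miermont
\cite[Assumption (A)]{LGM}. Here $a_n=n^{1/(2\alpha)}$, and $F$ is the
density of the limit measure of \cite{LGM}.
\end{enumerate}
\end{corollary}

The scaling limit in (iii) is the stable carpet or gasket \cite{CMR}. Thus
the volume of a ball around a typical point of these spaces is a
continuously differentiable function of the radius.

\begin{corollary}\label{C2}
In cases \textup{(i)--(iii)}, $a_n|V_n|^{-1}\max_jX_n(j)\dto\max_xF(x)$. In
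cases \textup{(i)} and \textup{(ii)} all moments converge too, and if $v,v'$
are independent uniform vertices, then
\[
 \sup_j\bigl|a_n\P(d_{M_n}(v,v')=j)-\E\fise(j/a_n)\bigr|\to0 .
\]
\end{corollary}

We do not treat arbitrary prescribed degrees when some faces are odd.

The idea of the proofs comes from Devroye and Janson \cite{DJ}. They
estimate a generating function for pairs of vertices in a random tree,
weighted by distances. This bounds the second moment of the Fourier
transform of the profile, which gives tightness by the argument of
\cite{BJ}. For maps with a macroscopic face, the second moment decays too
slowly for that argument. We therefore pass from pairs to arbitrary sets of
vertices. We work in the following model, which covers both kinds of maps.

We are given $m\ge1$ \emph{blocks}; block $f$ has $k_f\ge1$ \emph{ports},
arranged cyclically. For a non-empty set $S$ of blocks, let
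$k(S):=\sum_{f\in S}k_f$. Given a permutation of the ports of $S$, form the
bipartite multigraph whose nodes are the blocks in $S$ and the cycles of the
permutation, each port being an edge between its block and its cycle. The
permutation is a \emph{gluing} of $S$ if this graph is a tree, and its
cycles are then called \emph{vertices}. Let $\pi$ be a uniformly random
gluing of all blocks. It has
\[
 N:=1+\sum_f(k_f-1)
\]
vertices. We write $v_{f,j}$ for the vertex containing port $j$ of $f$.

Each block $f$ carries a deterministic pseudometric $d_f$ on its ports and a
random integer vector $\xi_f=(\xi_{f,j})_j$ indexed by its ports. These
vectors are independent of each other and of $\pi$. For vertices $u,v$, let
$d(u,v)$ be the sum of $d_f(i,j)$ over the blocks $f$ on the path from $u$ to
$v$, where $i$ and $j$ are the two ports of $f$ on the path. This is a
pseudometric, and we write $B(u,r)$ for its closed balls. Integer labels
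$L(v)$ are defined, up to an additive constant, by
\[
 L(v_{f,i})-L(v_{f,j})=\xi_{f,i}-\xi_{f,j}.
\]
Let $X_L(j)$ be the number of vertices with label $j$.

For $\gl>0$, define
\[
 b_f=b_f(\gl):=\max_i\sum_{j\ne i}e^{-\gl d_f(i,j)},\qquad
 D=D(\gl):=N-\sum_fb_f=1+\sum_f(k_f-1-b_f).
\]
Let $\bbT:=\bbR/2\pi\bbZ$, let $\|t\|\in[0,\pi]$ be the distance from
$t\in\bbT$ to $0$, and write $s(I):=\sum_{j\in I}s_j$. The distance between
two sets means the smallest distance between their points. We use two
conditions, with parameters $A\ge1$ and $\gs\ge1$.

\begin{enumerate}
\item[(A1)] For all $\gl\in[1/\gs,1]$,
\[
 D\ge\gs/A\qquad\text{and}\qquad \gl\sum_fk_fb_fe^{\gl b_f/A}\le AD.
\]
\item[(A2)] If $J$ is a set of ports of a block $f$, $s\in\bbT^J$ with
$s(J)=0$, and $\emptyset\ne I\subsetneq J$, then
\[
 \Bigl|\E\exp\Bigl(\ii\sum_{j\in J}s_j\xi_{f,j}\Bigr)\Bigr|
 \le\exp\Bigl(-\frac{d_f(I,J\setminus I)\,\|s(I)\|^2}{A|J|^2}\Bigr).
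\]
\end{enumerate}

The next theorem takes the place of the estimate for pairs in \cite{DJ}.
(For related volume bounds in continuum looptrees, see \cite{KM}.)

\begin{theorem}\label{Tball}
If \textup{(A1)} holds and $1\le r\le\gs$, then
\[
 \E\sum_u\exp\Bigl(\frac{\gs\,|B(u,r)|}{80A^2Nr}\Bigr)\le4N .
\]
\end{theorem}

The Fourier estimate that goes with it is a form of local nondeterminism,
in the sense of Berman \cite{Be}.

\begin{lemma}\label{Lcut}
Assume \textup{(A2)} and fix the gluing. Let $u_1,\dots,u_p$ be vertices,
not necessarily distinct, and let $t\in\bbT^p$ have sum $0$. Let
$\emptyset\ne T\subsetneq\{1,\dots,p\}$ and
$\delta:=\min\{d(u_a,u_b):a\in T,\ b\notin T\}$. Then
\[
 \Bigl|\E\exp\Bigl(\ii\sum_at_aL(u_a)\Bigr)\Bigr|
 \le\exp\Bigl(-\frac{\delta\,\|t(T)\|^2}{Ap^5}\Bigr).
\]
\end{lemma}

\begin{theorem}\label{Tgen}
If \textup{(A1)} and \textup{(A2)} hold, $0\le\gamma<1/2$ and $p\ge1$, then
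\[
 \E[X_L]_\gamma^p\le C(\gamma,p,A)\bigl(N\gs^{-(1+\gamma)/2}\bigr)^p .
\]
\end{theorem}

Higher moments of increments were used earlier for the vertical profile of
binary trees by Chapuy and Marckert \cite{CM}.

Theorem~\ref{Tball} is proved in Section~\ref{Sball}, and Lemma~\ref{Lcut}
and Theorem~\ref{Tgen} in Section~\ref{SFourier}. We apply them to maps in
Sections \ref{Sbip} and \ref{Sodd}, and derive the limit laws in
Section~\ref{Slimit}. Throughout, $C$ and $c$ are positive constants that may
change from line to line. They may depend on $A$, on the exponents and, for
Boltzmann maps, on $q$, but on nothing else.

\section{Proof of Theorem \ref{Tball}}\label{Sball}

A \emph{corner} is a gap between consecutive ports in the cyclic order at a
vertex; there are as many corners as ports. A \emph{planted tree} is either a
bare vertex or a tree of blocks with a distinguished corner. In the second
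case, it decomposes into the first block $f$ after that corner, the
\emph{entry port} by which $f$ is attached, and $k_f$ planted trees, one at
each port of $f$. (The tree at the entry port is what remains of the root
vertex.) Iterating, we obtain a plane tree in which block $f$ is a node with
$k_f$ children, and whose leaves correspond to the vertices. This is
essentially the bijection of Janson and Stef\'ansson \cite{JS}.

For a gluing $\rho$ of $S$, write $\rho\subseteq\pi$ if deleting the ports of
all other blocks from the cycles of $\pi$ leaves $\rho$.

\begin{lemma}\label{Lext}
If $\rho$ is a gluing of $S$, then
\[
 \P(\rho\subseteq\pi)=\frac{N!}{(N+|S|-1)!}\,\frac{k(S)}{\prod_{f\in S}k_f}
 \le Nk(S)\prod_{f\in S}\frac1{Nk_f}.
\]
\end{lemma}

\begin{proof}
Let $K:=\sum_fk_f$. By the cycle lemma, there are $K!/N!$ plane trees with
$N$ leaves and with internal nodes $1,\dots,m$ of outdegrees
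$k_1,\dots,k_m$. Choosing the entry ports and forgetting the distinguished
corner, we find that the number of gluings is
\begin{equation}\label{count}
 \frac{(K-1)!}{N!}\prod_fk_f .
\end{equation}
A gluing that contains $\rho$ is obtained by inserting planted trees, made of
the other blocks, in the $k(S)$ corners of $\rho$. The number of ways to do
this is the number of gluings when $S$ is replaced by a single block with
$k(S)$ ports. This replacement keeps $K$ and changes $N$ into $N+|S|-1$. The
result follows by using \eqref{count} twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tball}]
Let $\gl:=1/r$, and put
\[
 G:=\frac{\gl}{10A},\qquad y:=\frac{GD}{2N},\qquad
 \Psi(x):=\frac1N\sum_f(1+Gk_f)\bigl(e^{b_fx}-1\bigr).
\]
Then $y\le G\le1$. We first show that
\begin{equation}\label{super}
 y+(1+G)\Psi(G)\le G.
\end{equation}
Let $H:=\sum_fk_fb_fe^{\gl b_f/A}$. Then $N-D\le H$, and (A1) gives
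$H\le D/(10G)$. From $e^z-1\le z+z^2e^z$, $e^z-1\le ze^z$ and $b_f\le k_f$ we
get $N\Psi(G)\le G(N-D)+2G^2H$. Hence
\[
 N(1+G)\Psi(G)\le G(N-D)+5G^2H\le GN-\tfrac12GD,
\]
which is \eqref{super}.

Now consider the generating function
\[
 \Sigma:=\E\sum_u\sum_{Y}y^{|Y|}\exp\Bigl(-\gl\sum_{v\in Y}d(u,v)\Bigr),
\]
where $Y$ runs over the non-empty sets of vertices that do not contain $u$.
Let $S$ be the set of blocks on the paths from $u$ to $Y$, and let $\rho$ be
the gluing of $S$ contained in $\pi$. Seen from $u$, each $f\in S$ is entered
through one port $i_f$, and the paths leave it through a non-empty set of
\emph{exit ports}. Every exit port lies on the path to some $v\in Y$, so
\[
 \sum_{v\in Y}d(u,v)\ge\sum_{f\in S}\ \sum_{j\text{ exit port of }f}d_f(i_f,j).
\]
Moreover, $Gk(S)\le\prod_{f\in S}(1+Gk_f)$. Thus Lemma~\ref{Lext} shows that
$\Sigma$ is at most $N/G$ times the total weight of all possible
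$(S,\rho,u,Y)$, where the weight is the product of a factor $y$ for each
vertex in $Y$, a factor $(1+Gk_f)/(Nk_f)$ for each $f\in S$, and a factor
$e^{-\gl d_f(i_f,j)}$ for each exit port $j$ of each $f$.

We bound this total by allowing blocks to be repeated and by ordering the
blocks at $u$ linearly. Define a \emph{pattern} recursively as a vertex,
marked or not, with a finite sequence of blocks; an unmarked vertex must have
at least one block. Each of the blocks has an entry port, a non-empty set of
other ports as exits, and a pattern at each exit. Give patterns the weights
above, with marks playing the role of $Y$. Distinct $(S,\rho,u,Y)$ yield
distinct patterns.

Let $G_h$ be the total weight of the patterns with at most $h$ generations of
blocks. Then $G_0=y\le G$. Suppose that $G_h\le G$. The total weight of a
single block with such patterns at its exits is
\[
 \sum_f\frac{1+Gk_f}{Nk_f}\sum_i
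 \Bigl(\prod_{j\ne i}\bigl(1+e^{-\gl d_f(i,j)}G_h\bigr)-1\Bigr)\le\Psi(G).
\]
By \eqref{super}, $\Psi(G)<1$ and
\[
 1+G_{h+1}\le\frac{1+y}{1-\Psi(G)}\le1+G .
\]
Hence all patterns together have weight at most $G$, and $\Sigma\le N$.
Adding the term $Y=\emptyset$, and the factor $1+y\le2$ for $v=u$, we obtain
\[
 \E\sum_u\prod_v\bigl(1+ye^{-\gl d(u,v)}\bigr)\le4N.
\]
Each $v\in B(u,r)$ contributes a factor at least $1+y/e\ge e^{y/4}$, and
$y\ge\gs/(20A^2Nr)$ by (A1).
\end{proof}

\section{Proof of Lemma \ref{Lcut} and Theorem \ref{Tgen}}\label{SFourier}

\begin{proof}[Proof of Lemma \ref{Lcut}]
Removing a block $f$ splits the tree into one branch for each port $j$ of
$f$. Let $s_{f,j}$ be the sum of the $t_a$ for which $u_a$ lies in that
branch, and let $J_f$ be the set of ports whose branch contains some $u_a$.
Then $|J_f|\le p$ and $s_f(J_f)=0$. If $v=v_{f,j}$, then $-s_{f,j}$ is the sum
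of the $t_a$ for which the path from $v$ to $u_a$ passes through $f$. Since
$\sum_at_a=0$, it follows that for every vertex $v$,
\begin{equation}\label{div}
 \sum_{a:\,u_a=v}t_a=\sum_{(f,j):\,v_{f,j}=v}s_{f,j}.
\end{equation}
Therefore $\sum_at_aL(u_a)=\sum_f\sum_js_{f,j}\xi_{f,j}$ in $\bbT$, and the
expectation in the lemma equals $\prod_f\chi_f$, where
$\chi_f:=\E\exp(\ii\sum_js_{f,j}\xi_{f,j})$.

Let $g(v):=\min_{a\in T}d(u_a,v)$. For $0\le x<\delta$, let
$I_{f,x}:=\{j\in J_f:g(v_{f,j})\le x\}$. Summing \eqref{div} over all $v$ with
$g(v)\le x$ gives
\begin{equation}\label{flux}
 t(T)=\sum_fs_f(I_{f,x}).
\end{equation}
Say that $f$ is \emph{split} at $x$ if $\emptyset\ne I_{f,x}\ne J_f$. Only
split blocks contribute to \eqref{flux}.

We claim that at most $p^2$ blocks are split at $x$. If $f$ is split, there
are $a\in T$ and $j,j'\in J_f$ with
$d(u_a,v_{f,j})\le x<d(u_a,v_{f,j'})$. Let $i$ be the port of $f$ whose branch
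contains $u_a$. Then $d(u_a,v_{f,i})\le d(u_a,v_{f,j})\le x$, so $i\ne j'$.
Choose $u_b$ in the branch of $j'$. The distance from $u_a$ is non-decreasing
along the path from $u_a$ to $u_b$, and $f$ is the block where it first
exceeds $x$. Thus $(a,b)$ determines $f$, which proves the claim. By
\eqref{flux} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
 \delta\|t(T)\|^2\le p^2\sum_f\int_0^\delta\|s_f(I_{f,x})\|^2\dd x .
\end{equation}

Fix $f$. The set $I_{f,x}$ increases with $x$, so it takes at most $p$ values
$I$ other than $\emptyset$ and $J_f$. Since $g$ is $1$-Lipschitz, each such
$I$ is taken on an interval of length at most $d_f(I,J_f\setminus I)$. By
(A2), the integral in \eqref{cs} is thus at most $Ap^3\log(1/|\chi_f|)$. Sum
over $f$.
\end{proof}

In the rest of this section we assume (A1) and (A2). Fix $\beta\in(0,1/2)$,
let $s:=\frac12+\beta<1$, and define
\[
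 \cI:=\max_u\frac1N\sum_v\max\Bigl(1,\frac{\gs}{1+d(u,v)}\Bigr)^{s}.
\]

\begin{lemma}\label{Len}
For every $p\ge1$, $\E\cI^p\le C$.
\end{lemma}

\begin{proof}
We may assume that $1-1/p>s$. Let $\kappa(r):=\max_u|B(u,r)|/N$. A ball of
radius $r$ is contained in $B(u,2r)$ for each of its points $u$. Hence
\[
 N\kappa(r)^p\le\sum_u\bigl(|B(u,2r)|/N\bigr)^{p-1},
\]
and Theorem~\ref{Tball} yields $\E\kappa(r)^p\le C(r/\gs)^{p-1}$ for
$1\le r\le\gs/2$. For larger $r$ this is trivial. Grouping the vertices $v$ by
the size of $1+d(u,v)$, we get
\[
 \cI\le1+\sum_{i\ge0:\,2^i\le\gs}(\gs/2^i)^s\kappa(2^{i+1}).
\]
The $i$th term has $L^p$ norm at most $C(2^i/\gs)^{1-1/p-s}$, and these bounds
have a bounded sum.
\end{proof}

Let $p\ge2$ be an even integer. For integers $h\ge1$, define
\[
 \omega(h):=\Bigl(\sum_j|X_L(j+h)-X_L(j)|^p\Bigr)^{1/p}.
\]

\begin{lemma}\label{Linc}
$\bigl(\E\omega(h)^p\bigr)^{1/p}\le
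CN\gs^{-1/2+1/(2p)}\min\bigl(1,h\gs^{-1/2}\bigr)^\beta$.
\end{lemma}

\begin{proof}
Let $\theta\in\{0,\beta\}$. The sequence $X_L(j+h)-X_L(j)$ has Fourier
transform $(e^{-\ii ht}-1)\sum_ve^{\ii tL(v)}$, and
$|e^{-\ii ht}-1|\le2(h\|t\|)^\theta$. Since $p$ is even, $\omega(h)^p$ is the
integral of the product of the values of this transform at $t_1,\dots,t_p$,
with respect to the Haar probability measure on
$\{t\in\bbT^p:\sum_at_a=0\}$. Consequently,
\begin{equation}\label{four}
 \E\bigl(\omega(h)^p\mid\pi\bigr)\le2^ph^{p\theta}
 \sum_{u_1,\dots,u_p}\int|\chi_u(t)|\prod_{a=1}^p\|t_a\|^\theta\dd t,
\end{equation}
where $\chi_u(t):=\E\bigl(\exp(\ii\sum_at_aL(u_a))\mid\pi\bigr)$.

The integral is symmetric in $u_1,\dots,u_p$. Any tuple can be reordered
greedily, by always taking next a remaining point closest to those already
taken. After this reordering,
\begin{equation}\label{greedy}
 \delta_a:=d\bigl(u_a,\{u_1,\dots,u_{a-1}\}\bigr)
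 =d\bigl(\{u_1,\dots,u_{a-1}\},\{u_a,\dots,u_p\}\bigr),\quad 2\le a\le p.
\end{equation}
At the cost of a factor $p!$, we may thus restrict \eqref{four} to tuples
that satisfy \eqref{greedy}.

Let $w_a:=t_1+\dots+t_{a-1}$, so that $w_1=w_{p+1}=0$. Under the Haar measure,
$w_2,\dots,w_p$ are independent and uniform on $\bbT$. Apply Lemma~\ref{Lcut}
with $T=\{1,\dots,a-1\}$ for $a=2,\dots,p$, and take the geometric mean. This
gives
\[
 |\chi_u(t)|\le\exp\Bigl(-c\sum_{a=2}^p\delta_a\|w_a\|^2\Bigr).
\]
Further, $\|t_a\|\le\max(\|w_a\|,\|w_{a+1}\|)\cdot2$. Hence
$\prod_a\|t_a\|^\theta$ is at most $C$ times a sum of at most $2^p$ products
$\prod_{a=2}^p\|w_a\|^{\eps_a}$, with $\eps_a\in\{0,\theta,2\theta\}$ and
$\sum_a\eps_a=p\theta$. Each of them contributes at most
\[
 C\prod_{a=2}^p(1+\delta_a)^{-(1+\eps_a)/2}
\]
to the integral in \eqref{four}.

We now drop the second equality in \eqref{greedy} and sum over
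$u_p,u_{p-1},\dots,u_1$, in this order. Since $(1+\eps_a)/2\le s$, we have for
any $u_1,\dots,u_{a-1}$
\[
 \sum_{u_a}(1+\delta_a)^{-(1+\eps_a)/2}\le(a-1)N\gs^{-(1+\eps_a)/2}\,\cI .
\]
Therefore
\[
 \E\bigl(\omega(h)^p\mid\pi\bigr)\le
 Ch^{p\theta}N^p\gs^{-(p-1+p\theta)/2}\,\cI^{p-1}.
\]
Take expectations, use Lemma~\ref{Len}, and choose the better value of
$\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgen}]
Choose $\beta\in(\gamma,1/2)$. It suffices to treat even $p$ with
$\gamma+1/p<\beta$. We use a standard chaining argument. Let
$\bar X_l(j):=2^{-l}\sum_{i=0}^{2^l-1}X_L(j+i)$, so that $\bar X_0=X_L$. By
Jensen's inequality,
\[
 |\bar X_{l+1}(j)-\bar X_l(j)|\le\tfrac12\,2^{-l/p}\omega(2^l),\qquad
 |\bar X_l(j+h)-\bar X_l(j)|\le2^{-l/p}\omega(h).
\]
If $2^k\le h<2^{k+1}$, then $\omega(h)\le\sum_{l\le k}\omega(2^l)$ by the binary
expansion of $h$. Comparing $X_L$ with $\bar X_k$ at $j$ and at $j+h$, we find
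$|X_L(j+h)-X_L(j)|\le2\sum_{l\le k}2^{-l/p}\omega(2^l)$. Thus
\[
 [X_L]_\gamma\le2\sum_{l\ge0}2^{-l(\gamma+1/p)}\omega(2^l).
\]
With $x_l:=2^l\gs^{-1/2}$, Lemma~\ref{Linc} and Minkowski's inequality give
\[
 \bigl(\E[X_L]_\gamma^p\bigr)^{1/p}\le CN\gs^{-(1+\gamma)/2}
 \sum_{l\ge0}x_l^{-\gamma-1/p}\min(1,x_l)^\beta .
\]
The last sum is bounded, because $0<\gamma+1/p<\beta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sbip}

We recall the bijection of Bouttier, Di Francesco and Guitter \cite{BDG}, in
a form that also covers odd faces. Let $(M,v_*)$ be a pointed map with at
least two vertices. Walk clockwise around each face, and record for each edge
the change $+$, $-$ or $0$ of the distance to $v_*$. This gives each face a
cyclic word with equally many $+$ and $-$. Put a node in each face. Join it to
the initial vertex of each step $-$ of the face, and, across each step $0$, to
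the node of the face on the other side. The result, called the \emph{mobile},
is a plane tree on the faces and the vertices other than $v_*$. Conversely,
each such plane tree, with words whose letters $-$ and $0$ match the edges at
the face nodes, arises from exactly one pointed map. Rooted pointed maps whose
root edge leads away from $v_*$ correspond to mobiles with a distinguished
step $-$.

Removing the vertex nodes splits the mobile into \emph{clusters} of faces. We
regard the clusters as blocks, whose ports are the steps $-$ in contour order.
The words of a cluster determine, up to an additive constant, the distances
from $v_*$ to the vertices at its ports; these form the vector $\xi_f$. Then
$N=|V|-1$, and $X$ is a translate of $X_L$, apart from the contribution of
$v_*$. In particular,
\begin{equation}\label{plus1}
 [X]_\gamma\le[X_L]_\gamma+1.
\end{equation}

For a cluster $\cl$, let $k(\cl)$ be the number of ports, $|\cl|$ the sum of the
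face degrees, and $W(\cl)$ the product of the face weights. Number the clusters
at random, choose a uniform first port in each, and forget the root of $M$. The
mobile becomes a sequence of clusters $\cl_1,\dots,\cl_m$ together with a gluing
$\pi$. Since a map has $2|E|=\sum_f|\cl_f|$ oriented edges at which it can be
rooted, each permitted outcome has probability proportional to
\begin{equation}\label{law}
 \frac{\sum_f|\cl_f|}{m!}\prod_{f=1}^m\frac{W(\cl_f)}{k(\cl_f)} .
\end{equation}
(For prescribed degrees, take $W=1$.) This does not depend on $\pi$.

Now let $M$ be as in Theorem~\ref{T1}. There are no steps $0$, so the clusters
are the faces, and face $f$ has $k_f$ ports. By \eqref{law}, $\pi$ is uniform and
the vectors $\xi_f$ are independent of $\pi$ and of each other. In a face with $k$
ports, the numbers
\[
 \zeta_e:=\xi_{e+1}-\xi_e+1,\qquad e\in\bbZ/k\bbZ,
\]
count the letters $+$ between consecutive letters $-$. They are therefore uniform
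among the non-negative integer vectors with sum $k$. Let $d_f$ be the graph
distance on the cycle $\bbZ/k_f\bbZ$, and let $\gs$ be given by \eqref{sigma}. Note
that $1\le\gs\le N$, so $N\gs^{-(1+\gamma)/2}\ge1$. By Theorem~\ref{Tgen} and
\eqref{plus1}, Theorem~\ref{T1} reduces to the following lemma.

\begin{lemma}\label{Lpoly}
These blocks satisfy \textup{(A1)} and \textup{(A2)} with $A=100$.
\end{lemma}

\begin{proof}
Blocks with one port have $b_f=0$ and play no role. Consider a block with
$k\ge2$ ports. Then
\[
 b=\sum_{j=1}^{k-1}e^{-\gl\min(j,k-j)}\le\min(k-1,2/\gl).
\]
At least half of the indices $j$ have $\min(j,k-j)\ge k/4$, and
$1-e^{-x}\ge\frac12\min(1,x)$. Hence
\begin{equation}\label{defect}
 k-1-b\ge\tfrac1{16}(k-1)\min(1,\gl k).
\end{equation}
It follows that $\gl kb\le4(k-1)\min(1,\gl k)\le64(k-1-b)$. Since $\gl b\le2$, this
gives the second inequality in (A1). Moreover $k\le2\sigma$, so for $\gl\ge1/\gs$ the
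right side of \eqref{defect} is at least $k(k-1)/(32\gs)$. Thus $D\ge\gs/32$.

For (A2), put $s_j:=0$ for $j\notin J$, and choose $\theta_e\in\bbT$ with
$\theta_{j-1}-\theta_j=s_j$ for all $j$. Then
$\sum_js_j\xi_j=\sum_e\theta_e(\zeta_e-1)$, and $\theta$ is constant on each arc
between consecutive points of $J$. Let $\delta:=d_f(I,J\setminus I)$. Split $I$ into
maximal runs of consecutive points of $J$. The sum of $s$ over a run is the
difference of the values of $\theta$ on the two arcs that bound it, and both arcs
have at least $\delta$ edges. So there are two arcs of length at least $\delta$ whose
values $\theta,\theta'$ satisfy
\[
 \varphi:=\|\theta-\theta'\|\ge\|s(I)\|/|J|.
\]

Match $\delta$ edges of the first arc with $\delta$ edges of the second. Condition on
the sums $z_1,\dots,z_\delta$ of $\zeta$ over these pairs, and on all other $\zeta_e$.
The pairs are then independent, and the first entry of pair $i$ is uniform on
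$\{0,\dots,z_i\}$. If $z\ge1$, then grouping consecutive terms two by two gives
\[
 \Bigl|\frac1{z+1}\sum_{l=0}^ze^{\ii l\varphi}\Bigr|
 \le1-\tfrac23\bigl(1-\cos(\varphi/2)\bigr)\le1-\eta,\qquad \eta:=\varphi^2/15 .
\]
The probability that $j$ specified pairs all have sum $0$ is
$\binom{2k-2j-1}{k}/\binom{2k-1}{k}\le4^{-j}$. Expanding the product below, we thus
obtain
\[
 \Bigl|\E e^{\ii\sum_js_j\xi_j}\Bigr|
 \le\E\prod_{i=1}^\delta\bigl(1-\eta+\eta\boldsymbol1_{\{z_i=0\}}\bigr)
 \le\bigl(1-\tfrac34\eta\bigr)^\delta\le e^{-\delta\varphi^2/20}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sodd}

Following Miermont \cite{Mi}, see also \cite[Section 2.1]{MW}, let
\begin{align*}
 \Pb(x,y)&:=\sum_\ell q_\ell\,[u^1](u+y+x/u)^{\ell-1},\\
 \Pd(x,y)&:=\sum_\ell q_\ell\,[u^0](u+y+x/u)^{\ell-1}.
\end{align*}
These count words with a distinguished letter $-$ and $0$, respectively, where
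every other $-$ has weight $x$ and every other $0$ has weight $y$. The sequence $q$
is regular critical if there are $R>1$ and $S>0$ such that
\[
 \Pb(R,S)=1-1/R,\qquad\Pd(R,S)=S,
\]
$\Pb$ is finite in a neighbourhood of $(R,S)$, and the matrix
\[
 Q:=\begin{pmatrix}
 0&0&R-1\\
 \frac RS\Pd_x&\Pd_y&0\\
 \frac{R^2}{R-1}\Pb_x&\frac{RS}{R-1}\Pb_y&0
 \end{pmatrix}
\]
has spectral radius $1$. Here subscripts denote partial derivatives at $(R,S)$.
Expanding one factor $u+y+x/u$ shows that $\Pd\le q_1+(y+2x/y)\Pb$, so $\Pd$ is also
finite near $(R,S)$. The matrix $Q$ is irreducible. Hence its diagonal entries are
less than $1$ and $\det(I-Q)=0$, that is,
\begin{equation}\label{crit}
 \Pd_y<1,\qquad(1-\Pd_y)(1-R^2\Pb_x)=R^2\Pd_x\Pb_y .
\end{equation}

In the next lemma, $\cl$ runs over all clusters with a distinguished port, and
$\circ$ is an extra symbol.

\begin{lemma}\label{Lnu}
The formulas $\nu(\circ):=1/R$ and $\nu(\cl):=W(\cl)R^{k(\cl)-1}$ define a probability
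distribution. It satisfies $\sum_\cl\nu(\cl)(k(\cl)-1)=1/R$, and
$\sum_\cl\nu(\cl)z^{|\cl|}<\infty$ for some $z>1$.
\end{lemma}

\begin{proof}
Decompose a cluster at the face that contains the distinguished port. This gives
\[
 g(x,z):=\sum_\cl W(\cl)x^{k(\cl)-1}z^{|\cl|}=z^2\Pb\bigl(z^2x,zy(x,z)\bigr),
\]
where $y(x,z)$, the generating function of what hangs from a step $0$, is the
smallest non-negative solution of $y=z\Pd(z^2x,zy)$. By \eqref{crit} and the implicit
function theorem, this equation has a smooth solution near $(x,z)=(R,1)$, equal to
$S$ at that point. There the right side has derivative less than $1$ in $y$, so by
convexity this solution is the smallest one. Thus $g$ is finite near $(R,1)$,
$g(R,1)=1-1/R$, and by \eqref{crit}
\[
 g_x(R,1)=\Pb_x+\Pb_y\Pd_x/(1-\Pd_y)=R^{-2}.\qedhere
\]
\end{proof}

Fix an odd $\ell=2k+1\ge3$ with $q_\ell>0$. Call a cluster \emph{nice} if it consists
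of two faces of degree $\ell$, each with exactly one step $0$. It then has $2k$ ports.
Recall that $N=n-1$; we may assume $N\ge1$.

\begin{lemma}\label{Lgood}
For every integer $p\ge1$ there are $\eps>0$ and $A_0<\infty$ such that the event
\[
 \cG:=\Bigl\{\sum_fe^{\eps|\cl_f|}\le A_0N,\text{ and at least }N/A_0
 \text{ clusters are nice}\Bigr\}
\]
satisfies $\P(\cG^c)\le CN^{-p/2}$.
\end{lemma}

\begin{proof}
Let $\P^+$ be the law of $(M,v_*)$ conditioned on the root edge leading away from
$v_*$. The mobile is then planted. By the decomposition in Section~\ref{Sball}, it
corresponds to a plane tree with $N$ leaves, marked $\circ$, in which each internal
node is marked by a cluster $\cl$ and has $k(\cl)$ children. The product of $\nu$ over
all marks is $R^{-1}\prod W(\cl)$, and is thus proportional to the probability of the
tree under $\P^+$.

List the marks in depth-first order and cut the list after each $\circ$. This gives
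$N$ \emph{runs}. Let $Y_i:=\sum(k(\cl)-1)-1$, where the sum is over the clusters in run
$i$. By the cycle lemma, the multiset of runs has the same law as that of the first $N$
runs of an i.i.d.\ sequence with law $\nu$, conditioned on $Y_1+\dots+Y_N=-1$. Before
conditioning, the runs are i.i.d., and by Lemma~\ref{Lnu} the $Y_i$ have mean $0$ and
finite positive variance. The local central limit theorem shows that the condition has
probability at least $cN^{-1/2}$ whenever this probability is positive.

Let $T_i$ be the sum of $e^{\eps|\cl|}$ over the clusters in run $i$. By
Lemma~\ref{Lnu}, we can choose $\eps$ so that $T_i$ has a finite moment of order $2p+2$.
The number of nice clusters in a run has positive mean and finite moments of all orders.
So, if $A_0$ is large, the Marcinkiewicz--Zygmund inequality shows that $\cG^c$ has
probability $O(N^{-p-1})$ for $N$ unconditioned runs.

Finally, when the root is forgotten, $\P$ has a density with respect to $\P^+$ that is
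proportional to $|E|/K$, where $K$ is the total number of ports. Since $N\le K\le|E|$,
this density is at most $|E|/N\le(\eps N)^{-1}\sum_iT_i$. Writing $\E_0$ for expectation
with unconditioned runs, we obtain by the Cauchy--Schwarz inequality
\[
 \P(\cG^c)\le CN^{1/2}\,\E_0\Bigl(N^{-1}\sum_iT_i\,;\,\cG^c\Bigr)
 \le CN^{1/2}N^{-(p+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $p$ is an integer. Since $[X]_\gamma\le n$, Lemma~\ref{Lgood} shows
that $\cG^c$ contributes $O(n^{p/2})$ to $\E[X]_\gamma^p$, which is small enough.

Condition on $m$, on which clusters are nice, and on all the other clusters. This
determines whether $\cG$ holds; assume that it does. By \eqref{law}, $\pi$ is uniform,
and the nice clusters are independent of $\pi$ and of each other, each uniform on the
finite set of nice clusters with a first port. In a nice cluster, let $d_f(i,j):=1$ for
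$i\ne j$. In the other clusters, let $d_f:=0$. Take $\gs:=N^{1/2}$.

Each nice cluster has $k_f-1-b_f\ge1-e^{-\gl}$. Hence $D\ge\gl N/(2A_0)$ for $\gl\le1$,
and $D\ge\gs/(2A_0)$ if also $\gl\ge1/\gs$. Since $b_f\le k_f\le|\cl_f|/2$, we have for
$A\ge1/\eps$
\[
 \gl\sum_fk_fb_fe^{\gl b_f/A}\le C\gl\sum_fe^{\eps|\cl_f|}\le CA_0\gl N\le2CA_0^2D,
\]
with $C$ depending on $\eps$ only. Thus (A1) holds for a suitable constant $A$.

Condition (A2) is trivial when $d_f=0$. Consider a port $j$ of a nice cluster. Both words
may be equal to $0({+}{-})^k$. Changing the pair ${+}{-}$ that contains $j$ into ${-}{+}$
lowers $\xi_{f,j}$ by $1$ and leaves the other coordinates unchanged. Both outcomes have
probability at least $c$, so the expectation in (A2) has modulus at most $1-c\|s_j\|^2$,
for every $j\in J$. As $\|s(I)\|\le|J|\max_j\|s_j\|$, (A2) follows if $A$ is large.

Theorem~\ref{Tgen} and \eqref{plus1} now show that the conditional expectation of
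$[X]_\gamma^p$ is at most $CN^{p(3-\gamma)/4}$ on $\cG$.
\end{proof}

\section{Proof of Theorem \ref{T3} and the corollaries}\label{Slimit}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (a), let $\gs_n$ be the random value of \eqref{sigma} for $M_n$. We first show that
$a_n^2/\gs_n$ is tight. By Marzouk \cite[Theorem 1]{Mar}, uniform bipartite maps with
prescribed degrees, rescaled by $\gs^{-1/2}$, are tight in the
Gromov--Hausdorff--Prokhorov topology along every sequence of degree sequences. (The
number of faces tends to infinity there. This is no restriction, since adding faces of
degree $2$ changes neither $\gs$ nor the law of the metric space.) Hence
$\diam(M_n)/(1+\gs_n)^{1/2}$ is tight. If $1+\gs_n\le\eps a_n^2$ and
$\diam(M_n)\le\eps^{-1/4}(1+\gs_n)^{1/2}$, then $\mu_n$ is supported on $[0,\eps^{1/4}]$.
Therefore
\begin{multline*}
 \limsup_{n\to\infty}\P(1+\gs_n\le\eps a_n^2)\\
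 \le\sup_n\P\bigl(\diam(M_n)>\eps^{-1/4}(1+\gs_n)^{1/2}\bigr)
 +\P\bigl(\mu[0,\eps^{1/4}]=1\bigr).
\end{multline*}
The right side tends to $0$ as $\eps\to0$. Since $a_n\to\infty$, the claim follows.

Apply Theorem~\ref{T1} conditionally on the degrees in case (a), and Theorem~\ref{T2} in
case (b). We find that
\begin{equation}\label{tight}
 a_n^{1+\gamma}|V_n|^{-1}[X_n]_\gamma\quad\text{is tight, for each }\gamma\in[0,1/2).
\end{equation}
This carries over to the root vertex $o_n$ when its degree is tight. Indeed, given the
unrooted map, $o_n$ is chosen proportionally to degree, and $|V|\le2|E|$. So for any set
$\mathcal B$ of pointed maps and any $K$,
\[
 \P\bigl((M_n,o_n)\in\mathcal B\bigr)\le\P(\deg o_n>K)+K\,\P\bigl((M_n,v_*)\in\mathcal B\bigr).
\]
The argument for the tightness of $a_n^2/\gs_n$ is the same for either base point.

By \eqref{tight}, the supremum norm of $F_n$ and its H\"older constant of each order
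$\gamma<1/2$ are tight. Moreover, $F_n(x)\dd x$ is a probability measure within Prokhorov
distance $1/a_n$ of $\mu_n$, so it converges in distribution to $\mu$. A non-negative
function with a bounded H\"older constant is uniformly small outside a compact interval
if its integral outside a slightly smaller interval is small. The Arzel\`a--Ascoli theorem
thus shows that $(F_n)$ is tight in $C_0(\bbR)$.

If $F$ is a subsequential limit, then testing against continuous functions with compact
support shows that $F(x)\dd x$ has the law of $\mu$. A continuous density is a measurable
function of its measure, so the law of $F$ is unique, and \eqref{llt} follows. The H\"older
continuity of $F$ follows from \eqref{tight} and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
It only remains to quote the convergence of $\mu_n$.

In case (i), Marzouk \cite[Theorem 2]{Mar} proves that $M_n$, with distances multiplied by
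$(3/(2\gs_n))^{1/2}$, converges to the Brownian sphere in the
Gromov--Hausdorff--Prokhorov sense. Hence the empirical distribution of the distances from
$v_*$ converges to the distribution of the distances from a typical point of the Brownian
sphere. The latter is the occupation measure of $Z-\min Z$, where $Z$ is the head of the
Brownian snake driven by a normalized excursion \cite{LG}. In our normalization ISE is the
occupation measure of $\sqrt2Z$, which gives $a_n=(\gs_n/3)^{1/2}$.

In case (ii), $\mu_n$ converges to the occupation measure of a constant multiple of
$Z-\min Z$. This is due to Miermont \cite[Theorem 1]{Mi} for $v_*$, and to Miermont and
Weill \cite{MW} for the root vertex. The root degree is tight because these maps converge
locally, by Stephenson \cite{St}.

In case (iii), Le Gall and Miermont \cite{LGM} prove that $\mu_n$ converges to the
occupation measure of a constant multiple of $\Lambda-\min\Lambda$, where $\Lambda$ is
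their continuous distance process. It is a.s.\ not constant, so the limit is not
$\delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The first assertion follows from \eqref{llt}. In cases (i) and (ii), Theorems \ref{T1} and
\ref{T2} with $\gamma=0$ show that $\|F_n\|_\infty$ is bounded in every $L^p$, so all
moments converge. By the Skorokhod representation theorem and uniform integrability, we
may then assume that $\E\|F_n-\fise\|_\infty\to0$. The last assertion follows, because
$a_n\P(d_{M_n}(v,v')=j)=\E F_n(j/a_n)$.
\end{proof}

\end{document}
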